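\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aff}{Aff}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}

\begin{document}

\begin{center}
{\LARGE\bf The $T$-count of unitary designs.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A unitary $k$-design is a distribution on the unitary group that has
the same $k$-th moments as Haar measure. For fixed $\delta>0$ and
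$4\le k\le 2^{(1/2-\delta)n}$, the number of $T$ gates needed to
generate such a design on $n$ qubits is $\Theta(n+\sqrt{nk})$, if
Clifford gates and clean ancillas are free. The optimal order is also
found for designs with relative, additive or adaptive error. The upper
bound comes from $k$-wise independent Boolean functions that can be
evaluated with $O(n+\sqrt{nk})$ multiplications over $\F_2$.
\end{abstract}

\section{Introduction}

This paper determines how many $T$ gates are needed to generate a unitary
$k$-design on $n$ qubits. Circuits may use clean ancillas, and $k$ may be
as large as $2^{(1/2-\delta)n}$ for any fixed $\delta>0$.

The Clifford group is a 3-design but not a 4-design \cite{Webb},
\cite{Zhu}, and non-Clifford gates are the expensive part of a
fault-tolerant computation. This leads to the problem of finding the
least non-Clifford cost of a $k$-design. Haferkamp et al.\ \cite{HMH}
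showed that for fixed additive error $\widetilde O(k^4)$ such gates
suffice when $n$ is large. Bittel and Leone \cite{BL} obtained
$\widetilde O(k^2)$, even against adaptive tests, together with a lower
bound of order $\min(k,n)$. For relative error, randomly doped Clifford
circuits need about $nk$ non-Clifford gates \cite{LOH}, and structured
circuits with a cost of this order were given in \cite{LH}, building on
\cite{ZVGB}. The best result so far is due to Liu \cite{Liu}, who proved
that the optimal $T$-count for relative error is $\Theta(n)$ when
$4\le k\le cn$ for a small constant $c$. Combined with \cite{BL}, this
also gives $\Theta(k)$ for fixed additive error in that range. Liu's
proof uses the commutant of the Clifford group and needs $k\le cn$. For
larger $k$, all constructions known to us have a cost that grows at least
linearly in $k$ (see for instance \cite{CHH}, \cite{CSBH}). Exact designs
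with circuits of polynomial size were constructed in \cite{DCM}.

The following results are proved for $4\le k\le 2^{(1/2-\delta)n}$ and
$0\le\varepsilon\le 1/2$. \\
(1) The optimal $T$-count of an exact $k$-design, and of a $k$-design with
relative error $\varepsilon$, is
$$\Theta\big(n+\sqrt{nk}\,\big).$$
So beyond $k=n$ the cost grows only like $\sqrt k$, and it does not depend
on the error (Theorem \ref{final}). \\
(2) For additive or adaptive error $\varepsilon$ the optimal $T$-count is
$$\Theta\big(\min\{k+\log(1/\varepsilon),\ n+\sqrt{nk}\,\}\big).$$
(3) There are exactly $k$-wise independent functions $\F_2^n\to\F_2$ that
are computed with $O(n+\sqrt{nk})$ AND gates and any number of XOR gates
(Theorem \ref{star}, Lemma \ref{phases}). This is the main ingredient.
For comparison, evaluating a random polynomial over $\F_{2^n}$ by the
methods of \cite{PS} and \cite{CC} takes $O(n\sqrt k)$ AND gates.
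Square-root savings for arbitrary Boolean functions and arbitrary states
are known from \cite{Nech}, \cite{LKS}, \cite{GKW}.

Unlike \cite{Liu}, we use ancillas and do not optimize the depth. For $k$
much larger than $n$ the ancillas are necessary (Remark \ref{width}). The
probabilities in the exact designs are only shown to exist, whereas a
version with exponentially small error can be sampled efficiently
(Remark \ref{efficient}). For $k$ near $2^{n/2}$ and beyond, the problem
remains open.

\section{Designs from independent phases.}\label{gen}

Put $X:=\F_2^n$, $N:=2^n$ and $V:=\C^X$. Throughout, $0<\delta<1/2$ is
fixed and $n$ is sufficiently large in terms of $\delta$. Implied
constants depend at most on $\delta$, and logarithms are to base 2.

A unitary $U$ on $V$ has {\em $T$-count at most $t$} if for some $a\ge0$
there is a circuit on $n+a$ qubits, made of Clifford gates and at most
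$t$ gates $T=\diag(1,e^{i\pi/4})$, which up to a global phase maps
$\psi\otimes|0^a\rangle$ to $U\psi\otimes|0^a\rangle$ for all $\psi\in V$.
An {\em ensemble} is a finitely supported probability measure $\nu$ on
$G:=PU(N)$. Its $T$-count is the largest $T$-count in its support. Let
$$M_\nu(Y):=\int U^{\otimes k}\,Y\,(U^*)^{\otimes k}\,d\nu(U),$$
and let $M$ be the same map for Haar measure.

\begin{defn}
The ensemble $\nu$ is an {\em exact $k$-design} if $M_\nu=M$. It is a
$k$-design with
\begin{itemize}
\item {\em relative error $\varepsilon$} if $(1+\varepsilon)M-M_\nu$ and
$M_\nu-(1-\varepsilon)M$ are completely positive;
\item {\em adaptive error $\varepsilon$} if, for every quantum algorithm
that calls $U$ at most $k$ times, the mean output states under $\nu$ and
under Haar measure differ by at most $\varepsilon$ in trace norm;
\item {\em additive error $\varepsilon$} if
$\|M_\nu-M\|_\diamond\le\varepsilon$.
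\end{itemize}
\end{defn}

An exact design has error 0 in all three senses, and adaptive error
$\varepsilon$ implies additive error $\varepsilon$. Each property passes
from $k$ to smaller orders.

\subsection{The filtration by degree.}

The group $G$ acts on $\cW_j:=V^{\otimes j}\otimes\overline V^{\otimes j}$,
which we regard as the space of functions on $X^{2j}$. Call the first $j$
positions {\em left} and the others {\em right}, and call a pair of
positions {\em mixed} if it contains one of each. Let $\cH_j\le\cW_j$ be
the invariant subspace of those $u$ with
$$\sum_{x\in X}u(\ldots,x,\ldots,x,\ldots)=0$$
whenever the two displayed positions form a mixed pair.

The {\em degree} of an irreducible representation $\rho$ of $G$ is the
least $j$ such that $\rho$ occurs in $\cW_j$. The orthogonal complement of
$\cH_j$ is a sum of images of $\cW_{j-1}$, so every $\rho$ of degree $j$
occurs in $\cH_j$. Let $\cP_j$ be the span of the matrix coefficients of
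the representations of degree $j$, and put
$\cP_{\le k}:=\bigoplus_{j\le k}\cP_j$. Integrals and $L^p$-norms without
a specified measure refer to Haar measure.

\begin{remark}
The space $\cP_{\le k}$ consists of the functions given by polynomials of
bidegree $(k,k)$ in the entries of $U$ and $\overline U$. Hence $\nu$ is
an exact $k$-design if and only if it annihilates $\cP_1,\ldots,\cP_k$.
Each $\cP_j$ is stable under translations and complex conjugation, and
$\cP_{\le a}\cP_{\le b}\subseteq\cP_{\le a+b}$.
\end{remark}

\begin{lemma}\label{hyper}
If $b\le N$ and $p\in\cP_{\le b}$, then $\|p\|_4\le 3^{4b}\|p\|_2$.
\end{lemma}

\begin{proof}
By the theorem of Bakry and \'Emery \cite{BE}, on a closed manifold with
normalized volume and Ricci curvature at least $\kappa>0$ the heat
semigroup at time $\tau$ is a contraction from $L^2$ to $L^4$ once
$e^{2\kappa\tau}\ge3$. For $SU(N)$ with the Hilbert--Schmidt metric one
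has $\kappa=N/2$, so we may take $\tau=(\ln 3)/N$. The highest weight
$\lambda$ of a representation of degree at most $b$ satisfies
$\sum\lambda_i=0$ and $\sum|\lambda_i|\le 2b$. Its Laplace eigenvalue is
$\sum_i\lambda_i(\lambda_i+N+1-2i)\le 2b^2+2bN\le 4bN$. Thus $p$ is the
image of a function of $L^2$-norm at most
$e^{4bN\tau}\|p\|_2=3^{4b}\|p\|_2$.
\end{proof}

\subsection{Averaging over phases.}

Let $H$ be the Hadamard matrix, $H_{xy}=N^{-1/2}(-1)^{x\cdot y}$. It acts
on $\cW_j$ as $H^{\otimes 2j}$, and we write $H$ for this action too. Let
$\Pi$ be the average on $\cW_j$ of all diagonal matrices with entries in
$\{\pm1,\pm i\}$. This is the projection onto the functions supported on
those tuples in which, for each point of $X$, the numbers of left and
right occurrences agree modulo 4.

Nakata et al.\ \cite{NHKW} built designs by alternating random diagonal
matrices with $H$. To get by with a bounded number of alternations we need
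an estimate that improves with the degree.

\begin{lemma}\label{decay}
Let $j\ge1$ and assume that $\theta:=2j/\sqrt N\le1$. Then $\Pi H\Pi$ has
norm at most $(64\sqrt\theta)^j$ on $\cH_j$.
\end{lemma}

\begin{proof}
Put $m:=2j$. Call a tuple of points of $X$ {\em even} if every point
occurs an even number of times. For an even tuple $x$ let $w(x)$ be the
number of perfect matchings of the positions such that $x$ is constant on
each pair. Then $w(x)=\prod(c-1)!!$, where $c$ runs over the non-zero
multiplicities in $x$.

For a pair $e$ of positions let $\Delta_e$ be the projection onto the
functions supported where these two entries agree. Let
$\Omega_e\le\Delta_e$ be the projection onto
$N^{-1/2}\sum_x|x,x\rangle$ in these two factors. For a set $\mu$ of
disjoint pairs write $\Delta_\mu$ and $\Omega_\mu$ for the products over
$e\in\mu$.

Any $u\in\Pi\cH_j$ is supported on even tuples. Hence
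$$u=\sum_\pi u_\pi,\qquad u_\pi:=\Delta_\pi u/w,$$
where $\pi$ runs over the perfect matchings of all $m$ positions. We first
show that
\begin{equation}\label{Es}
E_s(u):=\sum_{|\mu|=s}\ \sum_{\pi\supseteq\mu}\|\Omega_\mu u_\pi\|^2
\le 2^j\,8^s\,(2m/N)^{s/2}\,\|u\|^2 .
\end{equation}
Fix $\mu$ with $s$ pairs. Write a tuple that is constant on these pairs as
$(y,z)$, where $y\in X^s$ lists the values on the pairs and
$z\in X^{m-2s}$. Then
\begin{equation}\label{onemu}
\sum_{\pi\supseteq\mu}\|\Omega_\mu u_\pi\|^2
=N^{-s}\sum_{z\text{ even}}w(z)\,
\Big|\sum_y\frac{u(y,z)}{w(y,z)}\Big|^2 .
\end{equation}
Fix an even $z$. Let $I\subseteq\{1,\ldots,s\}$ index the mixed pairs of
$\mu$, and let $w_L(y,z)$ be the value of $w$ after the pairs indexed by
$L$ have been deleted. For $i\in I$ one has $\sum_{y_i}u(y,z)=0$. So the
inner sum in \eqref{onemu} is unchanged if $1/w(y,z)$ is replaced by
$$\omega(y):=\sum_{L\subseteq I}\frac{(-1)^{|L|}}{w_L(y,z)},
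\qquad |\omega(y)|\le\frac{2^s}{w(z)} .$$
Call $y_i$ {\em isolated} if it differs from all other entries of $y$ and
from all entries of $z$. Deleting an isolated pair does not change $w$, so
$\omega(y)=0$ if some $y_i$ with $i\in I$ is isolated. If some $y_i$ with
$i\notin I$ is isolated, then $u(y,z)=0$, because $\Pi u=u$. Hence only
the set $Y_z$ of those $y$ without isolated entries contributes.

Insert the pairs $y_1,\ldots,y_s$ into $z$ one at a time. Inserting a pair
at a point of current multiplicity $c$ multiplies $w$ by $c+1$. These
factors sum to at most $N$ over the unused points and to at most $2m$ over
the used ones. For $y\in Y_z$ at most $s/2$ insertions are at unused
points. Since $2m\le m^2\le N$, it follows that
$$\sum_{y\in Y_z}w(y,z)\le 2^s(2mN)^{s/2}\,w(z).$$
By the Cauchy--Schwarz inequality, \eqref{onemu} is therefore at most
$$8^s(2m/N)^{s/2}\sum_{z\text{ even}}\sum_y\frac{|u(y,z)|^2}{w(y,z)} .$$
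If an even tuple $x$ is constant on the pairs of $\mu$, then $\mu$ is
contained in one of the $w(x)$ matchings that fit $x$. So there are at
most $2^jw(x)$ such $\mu$, and summing over $\mu$ gives \eqref{Es}.

Next let $\pi,\sigma$ be perfect matchings. Their union consists of
$j-d(\pi,\sigma)$ cycles, say, where a common pair counts as a cycle. The
operator $\Delta_\pi H\Delta_\sigma$ is a tensor product over these
cycles. A cycle of length $2\ell$ contributes the matrix
$$B(x,y)=N^{-\ell}(-1)^{\sum_i y_i\cdot(x_i+x_{i+1})},
\qquad x,y\in X^\ell,$$
with indices modulo $\ell$. The entry of $BB^*$ at $(x,x')$ is $N^{-\ell}$
if $x_i+x_i'$ is independent of $i$, and 0 otherwise. So
$\|B\|=N^{-(\ell-1)/2}$. A common pair $e$ contributes exactly $\Omega_e$.
For $u,v\in\Pi\cH_j$ and $\mu=\pi\cap\sigma$ we obtain
$$|(u_\pi,Hv_\sigma)|\le N^{-d(\pi,\sigma)/2}\,
\|\Omega_\mu u_\pi\|\,\|\Omega_\mu v_\sigma\| .$$
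If $|\mu|=s$, then $d(\pi,\sigma)\ge(j-s)/2$. The usual count of matchings
by cycles gives
$\sum_\sigma m^{-d(\pi,\sigma)}=\prod_{i=0}^{j-1}(1+2i/m)\le2^j$. As
$N^{-1/2}=\theta/m$, for fixed $\mu\subseteq\pi$ this yields
$$\sum_{\sigma:\ \pi\cap\sigma=\mu}N^{-d(\pi,\sigma)/2}
\le 2^j\theta^{(j-s)/2}.$$
The norm of a symmetric non-negative matrix is at most its largest row
sum. Use this for each $\mu$, and then Cauchy--Schwarz in $\mu$. Together
with \eqref{Es} and $2m/N\le\theta$ this gives
\begin{align*}
|(u,Hv)|&\le\sum_{s=0}^j2^j\theta^{(j-s)/2}\sqrt{E_s(u)E_s(v)}\\
&\le 4^j\theta^{j/2}\sum_{s=0}^j8^s\,\|u\|\|v\|
\le(64\sqrt\theta)^j\|u\|\|v\|. \qedhere
\end{align*}
\end{proof}

\subsection{The main theorem.}\label{main}

Let $\Aff$ be the space of affine functions $X\to\F_2$. A space $F$ of
functions $X\to\F_2$ has {\em cost at most $t$} if there is a chain
$$\Aff=F_0\le F_1\le\ldots\le F_t=F,\qquad
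F_i=F_{i-1}+\langle a_ib_i\rangle\text{ with }a_i,b_i\in F_{i-1}.$$
So a single circuit with $t$ AND gates, and any number of XOR and NOT
gates, computes all of $F$. For $S\subseteq X$ the restriction $F|_S$ is a
binary linear code of length $|S|$, with the standard inner product
$\sum_{x\in S}a(x)b(x)$.

\medskip\noindent
{\bf Condition $\star$.} For every $k\ge1$ there is a space $F$ of cost
$O(n+\sqrt{nk})$ such that none of the codes $F|_S$ with $1\le|S|\le k$ is
self-orthogonal.
\medskip

This condition is proved in Section \ref{codes}. The phases in the next
lemma are random quadratic expressions in the outputs of Toffoli gates.
Phases of this shape, with a single layer of Toffoli gates, are used in
\cite{Liu}.

\begin{lemma}\label{phases}
Assume Condition $\star$. For every $k$ there is a random function
$f:X\to\F_2$, with uniform and $k$-wise independent values, that is
computed with $O(n+\sqrt{nk})$ AND gates. There is also a random diagonal
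matrix $\Lambda$ of $T$-count $O(n+\sqrt{nk})$ whose diagonal entries are
uniform in $\{\pm1,\pm i\}$ and $k$-wise independent.
\end{lemma}

\begin{proof}
Let $F$ be as in Condition $\star$, with basis $a_1,\ldots,a_d$, so that
$d=O(n+\sqrt{nk})$. Put $f:=\sum_l a_lb_l$, with $b_l\in F$ independent
and uniform. If $1\le|S|\le k$, then some $a_l|_S$ is not orthogonal to
$F|_S$, so $\sum_{x\in S}f(x)$ is a uniform bit. By Fourier inversion any
$k$ values of $f$ are uniform and independent.

Let $f'$ be an independent copy of $f$ and put
$\Lambda:=\diag(i^{f(x)}(-1)^{f'(x)})$, reading $f(x)$ as 0 or 1. Compute
$f(x)$ and $f'(x)$ into ancillas with NOT, CNOT and Toffoli gates, apply
the Clifford gates $\diag(1,i)$ and $\diag(1,-1)$ to these two qubits, and
undo the computation. Each AND gate accounts for two Toffoli gates, and a
Toffoli gate needs seven $T$ gates.
\end{proof}

\begin{lemma}\label{approx}
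Assume Condition $\star$ and let $K\le8N^{1/2-\delta}$. There is an
ensemble $\nu_K$ of $T$-count $O(n+\sqrt{nK})$ such that for $0\le a<K$
\begin{equation}\label{err}
\Big|\int p\,d\nu_K-\int p\Big|\le2N^{-16(a+1)}\|p\|_1
\quad\text{for all }p\in\cP_0\oplus\bigoplus_{a<j\le K}\cP_j .
\end{equation}
\end{lemma}

\begin{proof}
Take independent $\Lambda,\Lambda'$ from Lemma \ref{phases} with $k=2K$.
For $j\le K$ the mean of $\Lambda H\Lambda'$ on $\cW_j$ is $\Pi H\Pi$. In
Lemma \ref{decay} we have
$64\sqrt\theta\le256N^{-\delta/2}\le N^{-\delta/4}$. Let $\nu_K$ be the
law of a product of $\lceil80/\delta\rceil$ independent copies of
$\Lambda H\Lambda'$. Then $\|\int\rho\,d\nu_K\|\le N^{-20j}$ for every
irreducible $\rho$ of degree $j\le K$.

Write $p(U)=\sum_\rho\dim(\rho)\tr(\hat p(\rho)\rho(U))$, where each
$\hat p(\rho)$ has operator norm at most $\|p\|_1$. The sum of
$\dim(\rho)^2$ over all $\rho$ of degree $j$ is at most
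$(\dim\cW_j)^2=N^{4j}$. So the left side of \eqref{err} is at most
$\sum_{j>a}N^{-16j}\|p\|_1$.
\end{proof}

The remaining error is removed by changing the probabilities. Austrin and
H{\aa}stad \cite{AH} combine separation with hypercontractivity in the
same way for product spaces.

\begin{theorem}\label{tmain}
Assume Condition $\star$. For $k\le N^{1/2-\delta}$ there is an exact
$k$-design of $T$-count $O(n+\sqrt{nk})$.
\end{theorem}

\begin{proof}
Let $0\le a<b\le2N^{1/2-\delta}$ with $b\le n(a+1)$. Put $\nu:=\nu_{4b}$
and let $\mathcal Y$ be the space of real functions in
$\bigoplus_{a<j\le b}\cP_j$. We claim that some probability measure
$\nu_{a,b}$ on the finite set $\supp\nu$ annihilates $\mathcal Y$.

If not, then 0 is outside the convex hull of the evaluation functionals at
the points of $\supp\nu$. So there is $p\in\mathcal Y$ with $\|p\|_2=1$
that is positive on $\supp\nu$. Apply \eqref{err} to $p$, and apply it
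with $a=0$ to $p^2$ and $p^4$. With Lemma \ref{hyper} this gives
$$\int p\,d\nu\le2\cdot2^{-16b},\qquad\int p^2\,d\nu\ge\frac12,\qquad
\int p^4\,d\nu\le2\cdot3^{16b}.$$
H\"older's inequality then yields the contradiction
$$\frac18\le\Big(\int p^2d\nu\Big)^3
\le\Big(\int p\,d\nu\Big)^2\int p^4d\nu\le8\,(3/4)^{16b}<\frac18 .$$

Now convolve the measures $\nu_{a,b}$ for
$(a,b)=(0,n),(n,2n),(2n,4n),\ldots$, stopping at the first $b\ge k$. Since
the $\cP_j$ are stable under translations, the convolution annihilates
each of $\cP_1,\ldots,\cP_k$. The factor with $b=2^in$ has $T$-count
$O(2^{i/2}n)$, and these add up to $O(n+\sqrt{nk})$.
\end{proof}

\section{Codes with few multiplications.}\label{codes}

This section proves the following theorem. All its constants are
absolute.

\begin{theorem}\label{star}
Condition $\star$ holds.
\end{theorem}

The space $F$ is grown by adjoining random products. Let $r_S(F)$ be the
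rank of the standard inner product on $F|_S$. It does not decrease when
$F$ is enlarged, and the aim is $r_S(F)>0$. For independent uniform
$a,b\in F$ one has
\begin{equation}\label{bias}
\E\,(-1)^{\sum_{x\in S}a(x)b(x)}=2^{-r_S(F)} .
\end{equation}
Let $\rk(S):=\dim\Aff|_S$ be the largest number of affinely independent
points in $S$.

\subsection{Sets of at most $n$ points.}

Two known results are needed. For codes $A',A''$ let $A'A''$ be the span
of the coordinatewise products.

\begin{itemize}
\item[(K)] {\em Kneser's theorem for codes} \cite[Theorem 3.3]{MZ}. If
$A'A''$ has full support and is not a direct sum of two non-zero codes
with disjoint supports, then $\dim A'A''\ge\dim A'+\dim A''-1$.
\item[(S)] {\em Slice rank and analytic rank} \cite[Theorem 1.2]{Lam}; see
also \cite{AKZ}, \cite{CM}. Let $\tau$ be a trilinear form on
$V_1\times V_2\times V_3$ over $\F_2$, and let $2^{-r}$ be the proportion
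of pairs $(a,b)$ with $\tau(a,b,\cdot)=0$. Then $\tau$ vanishes on a
product of three subspaces whose codimensions have sum
$s\le5r+4\log(r+1)+29$.
\end{itemize}
If $\tau\ne0$ then $2^{-r}\le3/4$, and if $\tau=0$ one may take $s=0$. So
we may assume $s\le81r$ in (S).

\begin{lemma}\label{pairs}
There is a space $F^\circ$ of cost $O(n)$ with the following property. If
$x_1,\ldots,x_e\in X$ are affinely independent and $y_p\in X$ differs from
$x_p$ for each $p$, then the map
$$\partial:F^\circ\to\F_2^e,\qquad f\mapsto(f(x_p)+f(y_p))_{p=1}^e$$
has rank at least $e/32$.
\end{lemma}

\begin{proof}
Adjoin $t:=700n$ products $a_ib_i$ of independent uniform affine
functions. By Hoeffding's inequality, except with probability at most
$4^n\exp(-t/8)$, any two distinct points are separated by at least $t/4$
of the $a_i$. Fix such $a_i$, and fix the points $x_p,y_p$. Note that
$e\le n+1\le2n$. If the vectors $x_p+y_p$ span a space of dimension at
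least $e/32$, then $\Aff$ already gives the required rank. So assume they
do not.

By averaging, at least $t/7=100n$ of the $a_i$ separate at least $e/8$ of
the pairs $(x_p,y_p)$. Consider such an $i$. For a separated pair the
$p$-th coordinate of $\partial(a_ib_i)$ is $b_i(z_p)$, where
$z_p\in\{x_p,y_p\}$ is the point at which $a_i$ is 1. The vectors
$(1,z_p)$ agree with the linearly independent vectors $(1,x_p)$ modulo a
space of dimension less than $e/32$. So they span a space of dimension at
least $3e/32$, and $\partial(a_ib_i)$ takes no value with probability
greater than $2^{-3e/32}$. It therefore lies in a given subspace of
dimension less than $e/32$ with probability at most $2^{-e/16}$.

There are at most $2^{e^2}$ subspaces and $4^{ne}$ choices of the points.
So the property fails with probability at most
$\sum_{e\ge1}2^{4ne-100ne/16}<2^{-n}$.
\end{proof}

Call a code {\em spread} if each of its subcodes $D$ satisfies
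$\dim D\le\frac34|\supp D|$.

\begin{lemma}\label{escape}
Let $F\ge F^\circ$ and $\emptyset\ne S\subseteq X$, and assume that
$A:=F|_S$ is spread. For independent uniform $a,b\in A$ one has
$$\Pr(ab\in A)\le2^{-c\,\rk(S)},\qquad c:=1/3200 .$$
\end{lemma}

\begin{proof}
Write the probability as $2^{-r}$ and apply (S) to the form
$\sum_{x\in S}a(x)b(x)z(x)$ on $A\times A\times A^\perp$. This gives
subcodes $A',A''\le A$ of codimensions $s_1,s_2$ and a code $B\ge A$ with
$\dim B/A=s_3$, such that
$$A'A''\le B,\qquad s:=s_1+s_2+s_3\le81r .$$
Decompose $A'A''$ into indecomposable summands with disjoint supports
$S_1,\ldots,S_h$, called {\em blocks}, and let $S_0$ be the rest of $S$.
Let $d_i',d_i''$ be the dimensions of $A'|_{S_i}$ and $A''|_{S_i}$. They
are positive for $i\ge1$.

At each point of $S_0$ one of the codes $A',A''$ vanishes identically. The
restriction of $A$ to the zero set of $A'$ has dimension at most $s_1$.
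Hence $d_0''\le s_1$, and in the same way $d_0'\le s_2$. In particular
$\sum_{i\ge1}d_i''\ge\dim A-s_2-s_1$. Applying (K) on each block we get
\begin{equation}\label{blocks}
\sum_{i\ge1}(d_i'-1)\le\dim A'A''-\sum_{i\ge1}d_i''\le s .
\end{equation}
Split $S$ into three parts.

(a) Let $J_1$ be the union of $S_0$ and the blocks with $d_i'\ge2$. By
\eqref{blocks} these $d_i'$ have sum at most $2s$. So
$\rk(J_1)\le\dim A|_{J_1}\le s_1+s_2+2s\le3s$.

(b) Let $J_2$ be the union of the blocks of size 1. All vectors supported
on $J_2$ lie in $B$, so those that lie in $A$ form a subcode of dimension
at least $|J_2|-s$. Since $A$ is spread, $|J_2|\le4s$.

(c) Let $J_3$ be the union of the remaining blocks. Each has at least two
points, and on it $A'$ restricts to a one-dimensional binary code of full
support. So every word of $A'$ is constant on each of these blocks. Choose
$e:=\rk(J_3)$ affinely independent points $x_p\in J_3$, and choose
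$y_p\ne x_p$ in the block of $x_p$. The map $\partial$ is then defined on
$A$ and vanishes on $A'$, so its rank is at most $s$. Lemma \ref{pairs}
gives $e\le32s$.

Altogether $\rk(S)\le39s\le3200r$.
\end{proof}

\begin{lemma}\label{base}
There is a space $F$ of cost $O(n)$ with $r_S(F)\ge|S|/2$ for all $S$ with
$|S|\le n$.
\end{lemma}

\begin{proof}
The radical of a code $A\le\F_2^S$ has dimension at most $|S|-\dim A$, so
$r_S(F)\ge2\dim F|_S-|S|$. It is therefore enough to achieve
$\dim F|_S\ge\frac34|S|$ for $|S|\le n$.

Start with $F^\circ$. For $t:=Cn$ steps adjoin the product of two
independent uniform elements of the current space, and call the result
$F$. Suppose that $S$ is minimal with $|S|\le n$ and
$\dim F|_S<\frac34|S|$. If a non-zero subcode $D\le F|_S$ has support $J$,
then by minimality
$$\dim D\le\dim F|_S-\dim F|_{S\setminus J}<\tfrac34|J| .$$
So $F|_S$ is spread, and so is the restriction of every earlier space.

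For a fixed $S$ call a step {\em idle} if the current code on $S$ is
spread and does not grow in that step. By Lemma \ref{escape}, given the
past, a step is idle with probability at most $2^{-c\,\rk(S)}$. The code
can grow at most $n$ times, so a minimal $S$ as above has at least $t-n$
idle steps.

A set with $|S|\le n$ and $\rk(S)=d$ is specified by $d$ points and a list
of $n$ points in their affine span. So there are at most $4^{nd}$ such
sets, and the probability of failure is at most
$$\sum_{d\ge1}4^{nd}\binom tn2^{-cd(t-n)}
\le(3C)^n\sum_{d\ge1}2^{(2-c(C-1))nd}.$$
This is less than $2^{-n}$ for a large enough constant $C$.
\end{proof}

\subsection{Larger sets.}

We now multiply the admissible size of $S$ by 4 at each stage, while the
cost of a stage only doubles.

\begin{defn}
Let $n\le R\le j$ be integers. A random function $g:X\to\F_2$ is
{\em $(j,R)$-balanced} if its {\em bias}
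$\big|\E\,(-1)^{\sum_{x\in S}g(x)}\big|$ on every set $S$ with $|S|\le j$
is at most $2^{-\min(|S|,R)}$.
\end{defn}

For such a $g$, a set $S'$ of size $m\le R$ and any $v\in\F_2^{S'}$,
expanding the product gives
\begin{equation}\label{wt}
\E\,2^{-\wt(g|_{S'}+v)}
=\E\prod_{x\in S'}\Big(\frac34+\frac{(-1)^{g(x)+v(x)}}4\Big)
\le\Big(\frac78\Big)^m\le2^{-m/6}.
\end{equation}

\begin{lemma}\label{double}
From a bounded number of independent copies of a $(j,R)$-balanced
function one obtains a $(2j,2R)$-balanced function by a bounded number of
additions and multiplications.
\end{lemma}

\begin{proof}
For independent copies $g_1,\ldots,g_4$ put $h:=g_1g_2+(1+g_1)g_3+g_4$.
If $|S|\le j$, the term $g_4$ shows that the bias of $h$ on $S$ is at most
$2^{-\min(|S|,R)}$.

Let $j<|S|\le2j$. Choose $S'\subseteq S$ of size $R$, condition on $g_1$
and put $w:=\wt(g_1|_{S'})$. The values of $g_1$ divide $S$ into two
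parts, with $g_2$ summed over one and $g_3$ over the other. The smaller
part has at most $j$ and at least $\min(w,R-w)$ points. So the conditional
bias is at most $2^{-w}+2^{-(R-w)}$. By \eqref{wt} the bias of $h$ is at
most $2^{1-R/6}\le2^{-R/12}$, as $R\ge n\ge12$. Hence the sum of 24
independent copies of $h$ is $(2j,2R)$-balanced.
\end{proof}

Iterating Lemma \ref{double} alone would multiply the cost by a large
constant each time. The next lemma prevents this. It stores $O(R)$ samples
once, after which a new balanced function again costs a bounded number of
products.

\begin{lemma}\label{store}
Let $g$ be $(j,R)$-balanced with $j\le R^2/n$. Put $t:=900R$, and let $F$
be spanned by the constant $1$ and independent copies $g_1,\ldots,g_{2t}$
of $g$. With probability at least $1-4^{1-n}$,
$$r_S(F)\ge\min(|S|,R)/240\quad\text{for all $S$ with }|S|\le j .$$
\end{lemma}

\begin{proof}
Fix a non-empty $S$ with $|S|\le j$ and put $m:=\min(|S|,R)$. We show that
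the inequality fails for $S$ with probability at most $2\cdot2^{-mt/300}$.
This suffices: $mt/300=3mR\ge3n|S|$, because $R\ge n$ and $R^2\ge nj$, and
there are at most $2^{n\ell}$ sets of size $\ell$.

If $m\le240$, it is enough that some $g_i|_S$ is not orthogonal to $1$.
This fails with probability at most $(3/4)^{2t}\le2^{-mt/300}$.

Let $m>240$ and put $r:=\lfloor m/24\rfloor$, so that $r\ge10$ and
$r\ge m/27$. Choose $S'\subseteq S$ of size $m$. Start with $D=0$ and go
through $g_1,\ldots,g_t$. As long as $\dim D<r$, adjoin $g_i$ to $D$ if
$g_i|_{S'}$ has Hamming distance at least $r$ from $D|_{S'}$, and reject
it otherwise. By \eqref{wt} and Markov's inequality, a rejection has
conditional probability at most $2^r\cdot2^r\cdot2^{-m/6}\le2^{-m/12}$. If
dimension $r$ is not reached, there are at least $t/2$ rejections. This
has probability at most $2^{t-mt/24}\le2^{-mt/300}$.

Suppose that dimension $r$ is reached, and condition on $g_1,\ldots,g_t$.
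Every non-zero $z\in D$ has weight at least $r$ on $S$, so
$|\E\,(-1)^{\sum_{x\in S}z(x)g(x)}|\le2^{-r}$. Let $D'\le D$ have
dimension greater than $r/2$. Averaging over $z\in D'$ shows that $g$ is
orthogonal to $D'$ on $S$ with probability at most
$2^{-r/2}+2^{-r}\le2^{-2r/5}$. If $r_S(F)<r/2$, then some such $D'$ is
orthogonal on $S$ to all of $g_{t+1},\ldots,g_{2t}$. This has probability
at most $2^{r^2-2rt/5}\le2^{-rt/3}\le2^{-mt/300}$. Otherwise
$r_S(F)\ge r/2\ge m/240$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
We construct spaces $F^{(0)}\le F^{(1)}\le\ldots$ with
$$r_S(F^{(i)})\ge\min(|S|,2^in)/240\quad\text{for }|S|\le4^in .$$
Lemma \ref{base} gives $F^{(0)}$. Given $F^{(i)}$, the sum of 240 products
of independent uniform elements of $F^{(i)}$ is $(4^in,2^in)$-balanced by
\eqref{bias}. Two applications of Lemma \ref{double} give a function $g$
that is in particular $(4^{i+1}n,2^{i+1}n)$-balanced. A sample of $g$
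needs a number of further products that is bounded independently of $i$.
Apply Lemma \ref{store} with $R=2^{i+1}n$ and $j=R^2/n$, and let
$F^{(i+1)}$ be obtained from $F^{(i)}$ by adjoining all products used in
the $1800R$ samples. This stage costs $O(2^in)$, so $F^{(i)}$ has cost
$O(2^in)$. For the least $i\ge0$ with $4^in\ge k$ this is
$O(n+\sqrt{nk})$, and $r_S(F^{(i)})>0$ whenever $1\le|S|\le k$.
\end{proof}

\begin{remark}\label{efficient}
For $k\le N^{1/2-\delta}$ the random construction of $F$ takes time
polynomial in $n$ and $k$ and succeeds with probability $1-O(2^{-n})$. We
do not give a way to certify success. Given a successful $F$, circuits for
the ensemble $\nu_k$ of Lemma \ref{approx} can be sampled in polynomial
time. This ensemble has relative error at most $2N^{-16}$. Indeed, the
quadratic form of the Choi matrix of $M_{\nu_k}$ at a given vector is
$\int|q|^2d\nu_k$ for a homogeneous polynomial $q$ of degree $k$ in the
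entries of $U$, and \eqref{err} with $a=0$ applies to $|q|^2$.
\end{remark}

\section{The optimal $T$-count.}

It remains to match Theorem \ref{tmain} from below and to treat the weaker
notions of error. Identify the $4^n$ Hermitian Pauli matrices, up to sign,
with the symplectic space $\F_2^{2n}$. The next lemma collects standard
facts; compare \cite{BCHK} and \cite{GKW}.

\begin{lemma}\label{stab}
Let $U$ have $T$-count at most $t$ and put $\psi:=U|0^n\rangle$.
\begin{itemize}
\item[(i)] The line $\C\psi$ belongs to a set of at most $2^{3(n+t)^2}$
lines that depends only on $n$ and $t$.
\item[(ii)] $\psi$ is an eigenvector of at least $2^{n-t}$ Pauli matrices.
\item[(iii)] At least $2^{2n-t}$ Pauli matrices $P$ have the property that
$UPU^*$ is again a Pauli matrix, up to sign.
\end{itemize}
\end{lemma}

\begin{proof}
Up to a scalar, a $T$ gate can be replaced by a CNOT onto an ancilla in
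the state $\phi:=T|+\rangle$, followed by projecting that ancilla onto
$|0\rangle$. Hence $\psi$ is proportional to $L\phi^{\otimes t}$, where
the linear map $L$ from $t$ qubits to $n$ qubits is composed of Clifford
gates, preparations of $|0\rangle$ and contractions with $\langle0|$.
Viewed as a vector, $L$ is a non-zero multiple of a stabilizer state on
$n+t$ qubits. Such a state is determined by $n+t$ signed Pauli matrices,
which gives (i). At least $2^{n+t}/4^t$ elements of its stabilizer group
act as the identity on the $t$ input qubits. They fix the image of $L$,
which gives (ii). Applying (ii) on $2n$ qubits to
$(U\otimes I)N^{-1/2}\sum_x|x,x\rangle$ gives (iii).
\end{proof}

\begin{theorem}\label{final}
Fix $0<\delta<1/2$. Let $n$ be sufficiently large,
$4\le k\le2^{(1/2-\delta)n}$ and $0\le\varepsilon\le1/2$. Up to positive
factors that depend only on $\delta$, the least $T$-count of a $k$-design
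on $n$ qubits is as follows, where $\log(1/0):=\infty$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|}
\hline
\text{notion of design}&\text{least $T$-count}\\
\hline\hline
\text{exact}&n+\sqrt{nk}\\
\hline
\text{relative error }\varepsilon&n+\sqrt{nk}\\
\hline
\text{adaptive error }\varepsilon&
\min\{k+\log(1/\varepsilon),\ n+\sqrt{nk}\}\\
\hline
\text{additive error }\varepsilon&
\min\{k+\log(1/\varepsilon),\ n+\sqrt{nk}\}\\
\hline
\end{array}
$$
\end{theorem}

\begin{proof}
\underline{Upper bounds}: Theorems \ref{tmain} and \ref{star} give
$O(n+\sqrt{nk})$ in every row. For the last two rows we also use
\cite[Theorem 1]{BL}. It states that if $U$ is drawn from an exact
$k$-design on $n'$ of the $n$ qubits, with
$n'\ge2k+\log(1/\varepsilon)+6$, and $C_1,C_2$ are independent uniform
Clifford unitaries on all $n$ qubits, then $C_1(U\otimes I)C_2$ is a
$k$-design with adaptive error $\varepsilon$.

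Let $\varepsilon>0$ and $n':=2k+\lceil\log(1/\varepsilon)\rceil+C$ for a
large constant $C$. If $n'\le n$, apply Theorem \ref{tmain} on $n'$ qubits
with $\delta=1/4$. This gives $T$-count $O(n')$. If $n'>n$, the exact
design on $n$ qubits already has $T$-count $O(n+k)=O(n')$.

For the lower bounds let $\nu$ be a $k$-design of $T$-count $t$ in any of
the four senses. For a test that calls $U$ at most $k$ times in parallel,
the acceptance probabilities under $\nu$ and under Haar measure differ by
at most $\varepsilon$. Recall that the Haar mean of
$|\psi\rangle\langle\psi|^{\otimes\ell}$ is the normalized projection onto
the symmetric tensors, so that
\begin{equation}\label{sym}
\int|\psi\rangle\langle\psi|^{\otimes\ell}\le\ell!\,N^{-\ell}\,I .
\end{equation}

\underline{Fourth moments} (a variant of \cite[Proposition 2]{Liu}): The
operator $Q:=N^{-2}\sum_PP^{\otimes4}$ is a projection of rank $N^2$.
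Prepare the state $Q/N^2$, apply $U^{\otimes4}$ and measure $Q$. By Lemma
\ref{stab}(iii), every $U\in\supp\nu$ is accepted with probability
$$N^{-6}\sum_{P,P'}\big(\tr(P'UPU^*)\big)^4\ge2^{-t}.$$
Under Haar measure the mean output state commutes with every
$U^{\otimes4}$. Each irreducible constituent of $V^{\otimes4}$ has
dimension at least $\binom N4$, so the eigenvalues of this state are at
most $\binom N4^{-1}$. The acceptance probability is therefore at most
$N^2/\binom N4\le48/N^2$. Hence
\begin{equation}\label{low1}
2^{-t}\le\varepsilon+48/N^2 .
\end{equation}
In the first two rows we even get $2^{-t}\le72/N^2$, so that $t\ge2n-7$.

\underline{Counting} (as in \cite{LKS}, \cite{GKW}): Prepare
$\psi^{\otimes k}$, where $\psi=U|0^n\rangle$, and project onto the span
of all such vectors with $U\in\supp\nu$. Under $\nu$ the test always
accepts. By Lemma \ref{stab}(i) and \eqref{sym},
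$\frac12\le2^{3(n+t)^2}k!\,N^{-k}\le2^{3(n+t)^2-nk/2}$. Hence
\begin{equation}\label{low2}
n+t\ge\tfrac13\sqrt{nk}.
\end{equation}

\underline{Bell sampling}: A bound of the following order is
\cite[Theorem 2]{BL}; we include a proof for our model. Put
$r:=\min(\lfloor k/2\rfloor,n)-1$. Measure $r+1$ copies of
$\psi\otimes\psi$ in the Bell basis, with outcomes
$P_0,\ldots,P_r\in\F_2^{2n}$. Accept if the symplectic Gram matrix of the
vectors $v_i:=P_i+P_0$, $1\le i\le r$, has rank at most $2t$.

The amplitude of the outcome $P$ is proportional to
$\psi^{\sf T}P\psi$. If $\psi$ is an eigenvector of a Pauli matrix $P'$,
then $\psi^{\sf T}P\psi=\psi^{\sf T}(P')^{\sf T}PP'\psi$. So all possible
outcomes have the same symplectic product with $P'$. By Lemma
\ref{stab}(ii), for $U\in\supp\nu$ the $v_i$ are orthogonal to an
isotropic subspace of dimension at least $n-t$, and the test always
accepts.

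There are at most $2^{2sr}$ alternating $r\times r$ matrices of rank at
most $2s$, since each is the Gram matrix of $r$ vectors in $\F_2^{2s}$.
For uniform independent $v_i$, the Fourier coefficient of the law of the
Gram matrix at an alternating matrix of rank $2s$ is $2^{-2sn}$. So each
Gram matrix has probability at most
$2^{-\binom r2}\sum_{s\ge0}2^{2s(r-n)}\le2^{1-\binom r2}$. By \eqref{sym},
probabilities under Haar measure are at most $(2r+2)!$ times those for
uniform outcomes. Therefore
$\frac12\le(2r+2)!\,2^{2tr+1-\binom r2}$, which gives
\begin{equation}\label{low3}
t\ge r/4-O(\log(r+1)).
\end{equation}

\underline{Conclusion}: In the first two rows $t\ge2n-7$ and \eqref{low2}
give $t=\Omega(n+\sqrt{nk})$. In the last two rows \eqref{low1} gives
$t\ge1$ and $t=\Omega(\min\{\log(1/\varepsilon),n\})$, and \eqref{low3}
then gives $t=\Omega(\min\{k,n\})$. Hence
$t=\Omega(\min\{k+\log(1/\varepsilon),n\})$, which is the assertion for
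$k\le n$. For $k>n$ it says $t=\Omega(n)$, and \eqref{low2} yields
$t=\Omega(n+\sqrt{nk})$.
\end{proof}

\begin{remark}\label{width}
The circuits of Theorem \ref{tmain} act on $O(n+\sqrt{nk})$ qubits in all,
and this order is necessary for the optimal $T$-count. A circuit on $w$
qubits with $t$ gates $T$ is a Clifford unitary times $t$ rotations
$\exp(\pm i\pi P/8)$, so there are $2^{O(w(w+t))}$ such unitaries. The
counting test then gives $w(w+t)=\Omega(nk)$. Since also $w\ge n$, the
bound $t=O(n+\sqrt{nk})$ forces $w=\Omega(n+\sqrt{nk})$.
\end{remark}

\end{document}
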